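\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\T}{\mathbb T^2}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title[Thin-film flow with exact curvature]{Thin-Film Flow with Exact Curvature on a Two-Dimensional Substrate}
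\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A viscous film on a solid is driven by the Laplace pressure of its free
surface. Keeping this pressure exact, instead of linearizing it, gives a
degenerate fourth-order equation whose energy is the area of a graph.
We prove global existence of nonnegative weak solutions on the
two-dimensional torus for all mobilities $h^n$ with $0<n<3$ and all
nonnegative initial data of bounded variation, with no restriction on
their size, slope or support. At almost every time the film is
continuous, has no vertical parts, and has zero contact angle in an
averaged sense. It flattens exponentially fast, and for $n<2$ its support
spreads at finite speed. In the small-slope limit we recover the classical
thin-film equation. The obstacle is that the area controls the gradient
only as a measure, while the flux contains the product of the gradient
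and the curvature. We identify this product with a compactness argument
that Wu and Zhang devised for mean-curvature flow with thermal noise.
Their $H^1$ bound is unavailable here. It is replaced by an entropy
identity for the exact curvature, which yields a weighted Hessian bound
and an $L\log L$ bound for the gradient.
\end{abstract}

\maketitle

\section{Introduction}

Capillary pressure sets a liquid film in motion, and friction at the
substrate slows it down. Lubrication theory describes the friction by a
mobility that depends on the film height, and it replaces the curvature of
the free surface by the Laplacian of the height. The second step is often
omitted in applications, because it distorts the static shapes once the
slope is not small \cite{GR,Sn,Th}. One is then led to
\begin{equation}\label{eq}
 \partial_th+\dv\left(m(h)\,\nabla\dv
 \frac{\nabla h}{\sqrt{1+\delta^2|\nabla h|^2}}\right)=0 .
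\end{equation}
Here $h\geq0$ is the height, $m$ is a mobility with $m(0)=0$, and
$\delta\in(0,1]$ is the ratio of the vertical and horizontal length units.
We work on $\T=\R^2/\mathbb Z^2$, which is the physical dimension of the
substrate.

For $\delta=0$, \eqref{eq} is the classical thin-film equation. Its
existence theory on two-dimensional substrates goes back to Dal Passo,
Garcke and Gr\"un \cite{DGG}, and rests on two facts. The energy bounds
$h$ in $H^1$, and a family of entropies bounds powers of $h$ in $H^2$.
For $\delta>0$ the energy bounds $h$ only in $BV$. The operator loses
ellipticity both where $h=0$ and where the slope is large, and there is no
maximum principle. Nothing in the energy balance prevents the graph from
forming vertical walls. Moreover, with $\mu$ the pressure, the flux is
\[
 m(h)\nabla\mu=\nabla\bigl(m(h)\mu\bigr)-m'(h)\,\mu\nabla h ,
\]
and the last product has no evident meaning when $\nabla h$ is a measure.
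To our knowledge, global existence for \eqref{eq} with $\delta>0$ on a
two-dimensional substrate has been open for large data, even for smooth
positive ones. We prove it here for droplets and films of arbitrary shape.

\subsection{Main results}

For $p\in\R^2$ and $\delta\geq0$ put $H(p)=(1+|p|^2)^{1/2}$ and
\[
 F_\delta(p)=\int_0^{|p|}\frac{s\,ds}{\sqrt{1+\delta^2s^2}},\qquad
 S_\delta(p)=\bigl(D^2F_\delta(p)\bigr)^{1/2},\qquad
 \Phi_\delta(p)=\int_0^1\frac{s^2\,ds}{H(\delta sp)^3}.
\]
Integrals with no domain indicated are over $\T$. The energy of
$v\in BV(\T)$ is
\[
 \cE_\delta(v)=\int F_\delta(\nabla v)\,dx+\delta^{-1}|D^sv|(\T),
\]
where $D^sv$ is the singular part of the derivative. For $\delta=0$ this
means $\frac12\int|\nabla v|^2$ if $v\in H^1$, and $+\infty$ otherwise.
We assume throughout that
\begin{equation}\label{mob}
 m\in C([0,\infty)),\qquad m(0)=0,\qquad
 0<m(s)\leq C(1+s^3)\quad\text{for }s>0 .
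\end{equation}
For $\gamma\in(0,1)$ define the entropy $G_\gamma:[0,\infty)\to[0,\infty]$ by
\[
 G_\gamma''(s)=s^\gamma/m(s),\qquad G_\gamma(1)=G_\gamma'(1)=0,\qquad
 G_\gamma(0)=G_\gamma(0+).
\]
Given an initial datum $h_0$, we call $\gamma$ \emph{admissible} if
$\inf_{s\geq1}m(s)s^{-\gamma}>0$ and $\int G_\gamma(h_0)<\infty$.

\begin{theorem}\label{thm-main}
Let $\delta\in(0,1]$. Let $h_0\in BV(\T)$ be nonnegative and not
identically zero, and suppose that some $\gamma$ is admissible. Then
\eqref{eq} has a global weak solution $h$ with $h(0)=h_0$, in the sense of
Definition~\ref{def}. For all $t\geq0$ and all admissible $\gamma$,
\begin{equation}\label{energy}
 \cE_\delta(h(t))+\int_0^t\!\int_{\{h>0\}}m(h)|\nabla\mu|^2
 \leq\cE_\delta(h_0),
\end{equation}
\begin{equation}\label{entropy}
\begin{aligned}
 \int G_\gamma(h(t))+\gamma(1-\gamma)\int_0^t\!\int_{\{h>0\}}
 \Bigl(h^\gamma|S_\delta(\nabla h)D^2h|^2
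 +h^{\gamma-2}\Phi_\delta(\nabla h)|\nabla h|^4\Bigr)
 \leq\int G_\gamma(h_0).
\end{aligned}
\end{equation}
For almost every $t$, the function $h(t)$ is continuous, belongs to
$W^{1,1}(\T)$, and satisfies $\int|\nabla h|\log(1+|\nabla h|)<\infty$.
There are $c,C>0$ such that $\cE_\delta(h(t))\leq Ce^{-ct}$ for all
$t\geq0$. In particular, $h(t)$ converges exponentially in $BV$ to its mean.
\end{theorem}

\begin{remark}
Let $m(s)=s^n$ or $m(s)=s^3+bs^n$, with $0<n<3$ and $b>0$. Then every
$\gamma$ with $\max\{0,n-2\}<\gamma<\min\{1,n\}$ is admissible for every
nonnegative $h_0\in BV(\T)\subset L^2(\T)$. Compact support and jump
discontinuities are therefore allowed. For $m(s)=s^3$ the theorem applies
as soon as $h_0^{-a}\in L^1$ for some $a>0$.
\end{remark}

The next two results concern the solutions constructed in the proof of
Theorem~\ref{thm-main}.

\begin{theorem}\label{thm-speed}
Let $m(s)=s^n$ with $0<n<2$. There are $C,\beta>0$ such that, for all $t\geq0$,
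\[
 \supp h(t)\subset\{x:\dist(x,\supp h_0)\leq Ct^\beta\}.
\]
\end{theorem}

\begin{theorem}\label{thm-limit}
Suppose in addition to the hypotheses of Theorem~\ref{thm-main} that
$h_0\in H^1(\T)$, and write $h^\delta$ for the solution with parameter
$\delta$. Every sequence $\delta\downarrow0$ has a subsequence along which
$h^\delta\to h^0$ in $C([0,T];L^1)\cap L^1(0,T;W^{1,1})$ for every $T$.
The limit is a weak solution of
$\partial_th+\dv(m(h)\nabla\Delta h)=0$, and it satisfies \eqref{energy}
and \eqref{entropy} with $\delta=0$.
\end{theorem}

\begin{remark}
We do not prove uniqueness. We also do not prove finite speed of
propagation for $2\leq n<3$, and the exponent $\beta$ is not claimed to be
optimal.
\end{remark}

\subsection{Background of the model and the exact curvature}

The graph of $\delta h$ has area $1+\delta^2\cE_\delta(h)$. The first
variation of $\cE_\delta$ is the pressure $\mu=-\dv DF_\delta(\nabla h)$,
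which is proportional to the mean curvature of this graph. Conservation of
mass and the lubrication law for the flux give
\[
 \partial_th=\dv(m(h)\nabla\mu),\qquad
 \frac{d}{dt}\cE_\delta(h)=-\int m(h)|\nabla\mu|^2 .
\]
Thus \eqref{eq} is a gradient flow of the true surface energy, and its
states of rest are surfaces of constant mean curvature. The mobility $h^3$
corresponds to no slip, $h^3+bh^2$ to Navier slip, and $h$ to Darcy flow.

\subsection{Key ideas and technical comments}

The compactness argument is taken from Wu and Zhang
\cite[Section~5.2]{WZ}, who used it to identify an It\^o correction for
stochastic mean-curvature flow of graphs. It starts from the inequality
\begin{equation}\label{mono}
 \left|\frac p{H(p)}-\frac q{H(q)}\right|^2
 \leq\left(\frac p{H(p)}-\frac q{H(q)}\right)\cdot(p-q),
\end{equation}
a consequence of $0\leq D^2H\leq I$. After an integration by parts,
\eqref{mono} turns a curvature bound into strong convergence of the
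normalized gradients $\nabla h/H(\nabla h)$. The weak limit of a weighted
Hessian is then recovered from the derivative of the normalized gradient,
by inverting a matrix pointwise. Finally, each singular product is written
as this weighted Hessian times a strongly convergent factor.

In \cite{WZ} an $H^1$ estimate keeps the gradients from concentrating.
No such estimate is available for \eqref{eq}, and we must also deal with
the set where $h$ vanishes. Two new ingredients address this.

The first is the identity
\begin{equation}\label{intro-id}
\begin{aligned}
 \int\dv DF_\delta(\nabla h)\,\dv\bigl(f(h)\nabla h\bigr)
 ={}&\int f(h)\Bigl(|S_\delta D^2h|^2
 +\bigl(H(\delta\nabla h)^{-3}-\Phi_\delta\bigr)\det D^2h\Bigr)\\
 &-\int f''(h)\,\Phi_\delta\,|\nabla h|^4 .
\end{aligned}
\end{equation}
It combines the entropy calculation of \cite{DGG}, which is the case
$\delta=0$, with a weighted Hessian-determinant formula of the type used in
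\cite[Section~3.1]{WZ}. At every slope the determinant term is at most
half of $|S_\delta D^2h|^2$ in size. For $f(h)=h^\gamma$ the last term is
positive, and $\Phi_\delta(p)|p|^4$ grows like $|p|\log|p|$. This logarithm
is what excludes vertical walls.

The second ingredient concerns level curves. The dissipation in
\eqref{intro-id} controls their curvature, and it controls the variation of
$\log H(\nabla h)$ along them. This gives a bound for the height and a
modulus of continuity, which take the place of the embedding
$H^2\subset C^0$. Because $\mu$ is controlled only where $h>0$, we apply
\eqref{mono} with a cutoff in the height. We also truncate the test
function, as Boccardo and Murat do in \cite{BM}.

\subsection{Comments on the literature}

\textbf{The classical thin-film equation.}
Bernis and Friedman \cite{BF} constructed nonnegative solutions in one
dimension. We borrow their modification of the mobility. The power-type
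entropies and the solutions with zero contact angle are due to Beretta,
Bertsch and Dal Passo \cite{BBD} and to Bertozzi and Pugh \cite{BP}. For
higher dimensions see \cite{DGG,BDGG,Gr}. Finite speed of propagation for
$n<2$ was derived from local entropy estimates by Bernis \cite{Be} and in
\cite{BDGG}, and our proof of Theorem~\ref{thm-speed} follows this
strategy. Giacomelli and Otto \cite{GO} derived the equation with $n=1$
from Hele-Shaw flow. Theorem~\ref{thm-limit} concerns only the
linearization of the curvature.

\textbf{Nonlinear surface energies.}
One-dimensional film models with nonlinear curvature have been studied, for
instance by Ji, Taranets and Chugunova \cite{JTC} for fibre coating.
Dziwnik \cite{Dz} treats a degenerate mobility together with an anisotropic
energy of quadratic growth. For linear growth, the closest results known to
us concern the Wasserstein gradient flow of the total variation, where
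$m(h)=h$. Carlier and Poon \cite{CP} and Lin and Santambrogio \cite{LS}
construct solutions for densities bounded away from zero. That flow
preserves lower bounds, a property that is not available for \eqref{eq}.
Our height estimate is similar in spirit to the bound of the diameter by
the total mean curvature \cite{To}.

\subsection{Structure of the paper}

Section~\ref{sec-def} defines weak solutions. Section~\ref{sec-geo} proves
the entropy identity and the estimates along level curves.
Section~\ref{sec-scheme} constructs positive solutions of a regularized
time-discrete equation. Section~\ref{sec-limit} removes the regularization
and proves the three theorems.

\section{The pressure formulation and solution concept}\label{sec-def}

\begin{definition}[Weak solution]\label{def}
Let $\delta\in[0,1]$. A nonnegative function
\[
 h\in C([0,\infty);L^1(\T))\cap L^1_{\rm loc}([0,\infty);W^{1,1}(\T))
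\]
is a weak solution of \eqref{eq} if it has the following two properties.
\begin{enumerate}
\item For almost every $t$, the function $h(t)$ is continuous. On the open
set $\Omega_t=\{h(t)>0\}$, the normalized gradient and the distributional
pressure,
\[
 \nu=\frac{\nabla h}{H(\nabla h)},\qquad \mu=-\dv DF_\delta(\nabla h),
\]
belong to $H^1_{\rm loc}(\Omega_t)$.
\item The flux $m(h)\nabla\mu$, extended by zero to $\{h=0\}$, belongs to
$L^1((0,T)\times\T)$ for every $T$. For all $\varphi\in C^1(\T)$ and $t\geq0$,
\begin{equation}\label{weak}
 \int(h(t)-h(0))\varphi=-\int_0^t\!\int_{\{h>0\}}m(h)\nabla\mu\cdot\nabla\varphi .
\end{equation}
\end{enumerate}
Following \cite{WZ}, we define the Hessian of a weak solution on $\Omega_t$ by
\begin{equation}\label{hess}
 D^2h:=D^2H(\nabla h)^{-1}\nabla\nu .
\end{equation}
\end{definition}

\begin{remark}
The matrix $D^2H(p)$ has the positive eigenvalues $H(p)^{-1}$ and
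$H(p)^{-3}$, so \eqref{hess} is defined almost everywhere. By the chain
rule it is the usual Hessian wherever $h(t)\in H^2_{\rm loc}$.
\end{remark}

\begin{remark}
Inequality \eqref{entropy} contains the condition on the contact angle.
By \eqref{el3} below and the coarea formula, it implies that
\[
 \frac1\varepsilon\int_0^\varepsilon\!\int_0^\infty\!\int_{\{h(t)=s\}}
 \min\{|\nabla h|^3,1\}\,d\mathcal H^1\,dt\,ds\leq C\varepsilon^{1-\gamma}.
\]
So the slope on low level curves tends to zero on average. In particular, a
spherical cap at rest on a dry substrate satisfies \eqref{weak} but not
\eqref{entropy}.
\end{remark}

\section{Geometric identities and spatial entropy estimates}\label{sec-geo}

Formally, a positive solution of \eqref{eq} satisfies
\[
 \frac d{dt}\int G_\gamma(h)=-\int h^\gamma\nabla h\cdot\nabla\mu
 =-\int\dv DF_\delta(\nabla h)\,\dv(h^\gamma\nabla h).
\]
We study the last integral for the regularized energy density
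\[
 F(p)=F_\delta(p)+\tfrac\eta2|p|^2,\qquad \delta,\eta\in[0,1].
\]
All constants in this section are independent of $\delta$ and $\eta$.
We write $r=|p|$ and
\[
 k=H(\delta p)^{-1}+\eta,\qquad \ell=H(\delta p)^{-3}+\eta,\qquad
 \Phi=\Phi_\delta+\tfrac\eta3,\qquad S=(D^2F)^{1/2}.
\]
Then $DF(p)=kp$. The matrix $D^2F(p)$ has eigenvalue $\ell$ in the
direction of $p$ and eigenvalue $k$ orthogonally to it. As functions of $r$,
\begin{equation}\label{radial}
 kr=\int_0^r\ell(s)\,ds,\qquad \Phi r^3=\int_0^rs^2\ell(s)\,ds .
\end{equation}
For $u\in H^2(\T)$ these quantities are evaluated at $p=\nabla u$. We set
\[
 E(u)=\int F,\qquad \cA(u)=\int H,\qquad \cD=|SD^2u|^2,
\]
with the Frobenius norm. If $u>0$ and $\gamma\in(0,1)$, we also set
\[
 \Theta=u^\gamma\cD+u^{\gamma-2}\Phi r^4,\qquad \cI(u)=\int\Theta .
\]

\subsection{Matrix inequalities and the weighted determinant formula}

\begin{lemma}\label{lem-el}
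Let $\Psi(r)=\int_0^rs^2(1+s^2)^{-3/2}ds$. For all $p$ and all $L>0$,
\begin{gather}
 H^{-1}\leq k\leq2,\qquad H^{-3}\leq\ell\leq k,\qquad
 0<\Phi\leq\sqrt{k\ell},\label{el1}\\
 H-1\leq F,\qquad \tfrac12kr^2\leq F\leq kr^2,\label{el2}\\
 \Phi r^4\geq r\Psi(r)\geq c\min\{r^4,r\log(2+r)\},\qquad
 kr^2\leq2Lr+L^{-2}\Phi r^4 .\label{el3}
\end{gather}
If $A$ is symmetric and $\xi$ is a unit vector orthogonal to $p$, then
\begin{equation}\label{el4}
\begin{gathered}
 |D^2F:A|^2\leq2k|SA|^2,\qquad \ell|A|^2\leq|SA|^2,\qquad k|A\xi|^2\leq|SA|^2,\\
 |(\ell-\Phi)\det A|\leq\tfrac12|SA|^2 .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $k$ and $\ell$ follow from their definitions. Comparing
derivatives gives $\Psi(r)\leq r^3/(1+r^2)$. With $w=H(\delta p)^{-1}$, it
follows that
\[
 \Phi\leq w^2+\eta\leq\sqrt{(w+\eta)(w^3+\eta)}=\sqrt{k\ell}.
\]
For \eqref{el2}, note that $F\geq F_1=H-1$ and $F=\int_0^rk(s)s\,ds$, where
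$k(s)$ is nonincreasing and $k(s)s$ is increasing. The first part of
\eqref{el3} follows from \eqref{radial} and $\ell\geq H^{-3}$. For the
second part, split the first integral in \eqref{radial} at $s=L$. Use
$\ell\leq2$ below $L$ and $1\leq s^2/L^2$ above $L$.

Next, $D^2F:A=S:SA$ and $|S|^2=k+\ell\leq2k$. Also
$|SA|^2=\ell|A\xi^\perp|^2+k|A\xi|^2$. This gives the first line of
\eqref{el4}. Both $\ell$ and $\Phi$ lie in $(0,\sqrt{k\ell}\,]$, so
\[
 |(\ell-\Phi)\det A|\leq\sqrt{k\ell}\,|\det A|=|\det(SA)|\leq\tfrac12|SA|^2.
 \qedhere
\]
\end{proof}

\begin{proposition}\label{prop-id}
Let $u\in H^2(\T)$, and let $f$ be smooth near the range of $u$. Write
$p=\nabla u$, $A=D^2u$, $X=DF(p)$ and $f=f(u)$. Then, in the sense of
distributions,
\begin{equation}\label{id}
 \dv X\,\dv(fp)=f\bigl(\cD+(\ell-\Phi)\det A\bigr)-f''\Phi r^4+\dv\mathcal R,
\end{equation}
where
\[
 \mathcal R=f\bigl(p\dv X-D^2F\,Ap-\Phi(\cof A)p\bigr)+f'\Phi r^2p .
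\]
In particular, if $u>0$ and $f(u)=u^\gamma$, then
\begin{equation}\label{id2}
 \dv X\,\dv(u^\gamma p)\geq\gamma(1-\gamma)\Theta+\dv\mathcal R,\qquad
 |\mathcal R|\leq C\,\Theta^{1/2}(u^\gamma kr^2)^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
First let $u$ be smooth. For any vector field $Z$,
\[
 \dv X\dv Z=\tr(\nabla X\,\nabla Z)+\dv\bigl(Z\dv X-(\nabla X)Z\bigr).
\]
Take $Z=fp$. Then $\nabla X=D^2F\,A$ and $\nabla Z=fA+f'p\otimes p$.
Since $D^2F\,p=\ell p$, we get
\begin{equation}\label{s1}
 \dv X\dv(fp)=f\cD+f'\ell\,p\cdot Ap
 +\dv\bigl(f(p\dv X-D^2F\,Ap)\bigr).
\end{equation}
The function $\Phi$ is smooth in $p$, and \eqref{radial} gives
$r\Phi'(r)+2\Phi=\ell-\Phi$. We use the identities
\[
 \cof A=(\Delta u)I-A,\qquad \dv\cof A=0,\qquad A\cof A=(\det A)I .
\]
They yield
\begin{align*}
 \dv(f'\Phi r^2p)&=f''\Phi r^4+f'\ell\,p\cdot Ap+f'\Phi\,p\cdot(\cof A)p,\\
 \dv\bigl(f\Phi(\cof A)p\bigr)&=f'\Phi\,p\cdot(\cof A)p+f(\ell-\Phi)\det A .
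\end{align*}
Subtract the second line from the first, solve for $f'\ell\,p\cdot Ap$, and
insert the result in \eqref{s1}. This proves \eqref{id} for smooth $u$.

For $u\in H^2$, mollifications converge in $H^2$, hence uniformly and in
$W^{1,4}$. The coefficients $D^2F$, $\ell$ and $\Phi$ are bounded and
continuous. Therefore $\mathcal R$ and all terms of \eqref{id} other than
$\dv\mathcal R$ converge in $L^1$.

The first inequality in \eqref{id2} follows from the last bound in
\eqref{el4}. By \eqref{el1} and \eqref{el4}, each of $|p\dv X|$,
$|D^2F\,Ap|$ and $\Phi|(\cof A)p|$ is at most $r\sqrt{2k\cD}$. Finally,
$\Phi\leq k$ gives
$u^{\gamma-1}\Phi r^3\leq(u^{\gamma-2}\Phi r^4)^{1/2}(u^\gamma kr^2)^{1/2}$.
\end{proof}

\subsection{Estimates along level curves}

\begin{proposition}\label{prop-level}
Let $\gamma\in(0,1)$ and $\Lambda<\infty$. Consider positive functions
$u\in H^2(\T)$ with $\int u+E(u)\leq\Lambda$. The constants below depend
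only on $\gamma$ and $\Lambda$.
\begin{enumerate}
\item Let $U\subset\T$ be open and connected, let $0<\sigma\leq1$, and let
$U_\sigma$ be the $\sigma$-neighbourhood of $U$. Then
\begin{equation}\label{osc}
 \Bigl(\osc_Uu^{1+\gamma/2}\Bigr)^2\leq
 C\int_{U_\sigma}u^\gamma\bigl(\cD+\sigma^{-2}kr^2\bigr).
\end{equation}
\item We have
\begin{equation}\label{height}
 \|u\|_\infty^{2+\gamma}\leq C(1+\cI(u)).
\end{equation}
\item The functions that also satisfy $\cI(u)\leq\Lambda$ have a common
modulus of continuity.
\end{enumerate}
\end{proposition}

\begin{proof}
All the quantities involved are continuous under $H^2$ convergence of
positive functions, so we may take $u$ smooth. By Sard's theorem, almost
every level set is a finite union of smooth closed curves. Let $\xi$ be the
unit tangent of such a curve, and let $A=D^2u$. The curvature of the curve
is at most $|A\xi|/r$ in absolute value. A contractible closed curve has
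total absolute curvature at least $2\pi$. A noncontractible one has length
at least $1$. A curve that meets $U$ and leaves $U_\sigma$ has length at
least $\sigma$ inside $U_\sigma$. Hence every regular level curve $\Gamma$
that meets $U$ satisfies
\begin{equation}\label{curve}
 \int_{\Gamma\cap U_\sigma}\Bigl(\frac{|A\xi|}r+\frac1\sigma\Bigr)d\mathcal H^1\geq1 .
\end{equation}

(1) Multiply \eqref{curve} by $s^{\gamma/2}$, where $s$ is the level, and
integrate over $s\in u(U)$. The coarea formula gives
\[
 \osc_Uu^{1+\gamma/2}\leq2\int_{U_\sigma\cap\{r>0\}}
 u^{\gamma/2}\bigl(|A\xi|+r/\sigma\bigr).
\]
Now apply the Cauchy--Schwarz inequality, using $k|A\xi|^2\leq\cD$ and
$\int k^{-1}\leq\cA(u)\leq1+\Lambda$.

(2) Take $U=\T$ and $\sigma=1$. Since $\min u\leq\Lambda$ and
$\int kr^2\leq2\Lambda$, we obtain
$\|u\|_\infty^{2+\gamma}\leq C(1+\cI(u)+\|u\|_\infty^\gamma)$.
This implies \eqref{height}.

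(3) By (2), $u\leq C$, and so $\int\Phi r^4\leq C$. Put
$\lambda=(1+\log H(\nabla u))^{1/2}\geq1$. Then \eqref{el3} gives
$\int H\lambda^2\leq C$. Along a level curve,
\[
 |\partial_\xi\lambda|\leq r|A\xi|/H^2\leq|A\xi|/r .
\]
For a regular value $s$, let $L(s)$ be the maximum of $\lambda$ on
$\{u=s\}$, and let $\Gamma$ be a component on which it is attained. By
\eqref{curve} with $U=\T$ and $\sigma=1$,
\[
 L(s)\leq\min_\Gamma\lambda+\int_\Gamma|\partial_\xi\lambda|
 \leq\int_{\{u=s\}}\lambda\Bigl(1+\frac{2|A\xi|}r\Bigr)d\mathcal H^1 .
\]
Fix $a>0$ and suppose that $u(y)-u(x)\geq2a$. All levels in
$J=(u(y)-a,u(y))$ exceed $a$. The coarea formula and
$|A\xi|^2\leq H\cD$ give
\[
 \int_JL(s)\,ds\leq\int_{\{u>a\}}\bigl(2H\lambda^2+\cD\bigr)\leq C_a .
\]
So $L\leq2C_a/a$ on a set $J'\subset J$ of measure at least $a/2$. A
shortest segment from $x$ to $y$ crosses every level in $J'$. At the points
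where $u\in J'$, we have $|\nabla u|\leq\exp(4C_a^2/a^2)$. Therefore
\[
 a/2\leq\exp(4C_a^2/a^2)\dist(x,y).
\]
This is the asserted uniform continuity.
\end{proof}

\section{Construction of the regularized equation}\label{sec-scheme}

Fix $\delta\in[0,1]$ and a datum $h_0$ as in Theorem~\ref{thm-main}, with
$\cE_\delta(h_0)<\infty$. For $\eta\in(0,1]$ we use the density $F$ of
Section~\ref{sec-geo}, the time step $\eta$, and
\[
 \frac1{m_\eta(s)}=\frac1{m(s)}+\frac\eta{s^6},\qquad
 G_{\gamma,\eta}(s)=G_\gamma(s)+\frac{\eta\,s^{\gamma-4}}{(4-\gamma)(5-\gamma)} .
\]
Thus $m_\eta G_{\gamma,\eta}''=s^\gamma$. The regularized datum is
$u^0=h_0*\varrho_\varepsilon+\varepsilon$, where $\varrho_\varepsilon$ is a
standard mollifier and $\varepsilon=\eta^{1/8}$. As $\eta\to0$, we have
$u^0\to h_0$ in $L^2$. Moreover, for admissible $\gamma$,
\begin{equation}\label{data}
 E(u^0)\leq\cE_\delta(h_0)+o(1),\qquad
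 \int G_{\gamma,\eta}(u^0)\leq\int G_\gamma(h_0)+o(1),
\end{equation}
with errors independent of $\delta$. Indeed, the added terms are
$O(\eta\varepsilon^{-4})$, and mollification does not increase convex
integrals. Also $\int G_\gamma(h_0+\varepsilon)\to\int G_\gamma(h_0)$, by
dominated convergence with the majorant $G_\gamma(h_0)+Ch_0^2$.

\begin{theorem}\label{thm-scheme}
There are positive functions $u^i\in H^2(\T)$ and functions
$\mu^i\in H^1(\T)$, $i\geq1$, such that
\begin{equation}\label{scheme}
 u^i-u^{i-1}=\eta\dv\bigl(m_\eta(u^i)\nabla\mu^i\bigr),\qquad
 \mu^i=-\dv DF(\nabla u^i).
\end{equation}
They satisfy $\int u^i=\int u^0$ and, for every $\gamma\in(0,1)$,
\begin{align}
 E(u^i)+\eta\int m_\eta(u^i)|\nabla\mu^i|^2&\leq E(u^{i-1}),\label{d-energy}\\
 \int G_{\gamma,\eta}(u^i)+\eta\,\gamma(1-\gamma)\,\cI(u^i)
 &\leq\int G_{\gamma,\eta}(u^{i-1}).\label{d-entropy}
\end{align}
\end{theorem}

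\subsection{Implicit steps and their estimates}

\begin{proof}[Proof of Theorem~\ref{thm-scheme}]
Suppose that $g=u^{i-1}$ is given. It is continuous and positive.

\smallskip
\noindent\textit{Step 1. A truncated problem.}
Take $K>1$ so large that $K^{-1}<g<K$, and set
\[
 M_K(s)=m_\eta\bigl(\max\{K^{-1},\min\{s,K\}\}\bigr),\qquad s\in\R .
\]
For $v\in L^2$ and $z$ of mean zero, let
$\|z\|_v^2=\int M_K(v)|\nabla\psi|^2$, where $\psi$ is the mean-zero
solution of $-\dv(M_K(v)\nabla\psi)=z$. The functional
\[
 u\mapsto E(u)+\frac1{2\eta}\|u-g\|_v^2
\]
is strictly convex and coercive on $\{u\in H^1:\int u=\int g\}$. Its
minimizer is the unique solution of
\[
 u-g=\eta\dv(M_K(v)\nabla\mu),\qquad \mu=-\dv DF(\nabla u),\qquad u,\mu\in H^1 .
\]
Comparison with $g$ bounds $u$ and $\mu$ in $H^1$, independently of $v$.
Since $\eta I\leq D^2F\leq2I$, difference quotients then bound $u$ in
$H^2$. If $v_l\to v$ in $L^2$, then $M_K(v_l)\to M_K(v)$ boundedly and in
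measure. The bounds just obtained allow passage to the limit in both
equations, so uniqueness shows that $v\mapsto u$ is continuous in $L^2$.
Its range is relatively compact. Schauder's theorem gives a fixed point
$u=u_K$.

\smallskip
\noindent\textit{Step 2. Positivity.}
Define $\Gamma_K\geq0$ on $\R$ by $\Gamma_K''=1/M_K$ and
$\Gamma_K(1)=\Gamma_K'(1)=0$. Test the first equation with $\Gamma_K'(u)$.
Convexity, \eqref{id} with $f=1$, and \eqref{el4} give
\[
 \int\Gamma_K(u)-\int\Gamma_K(g)\leq\eta\int\mu\Delta u
 \leq-\frac\eta2\int\cD\leq-\frac{\eta^2}2\int|D^2u|^2 .
\]
The value $\int\Gamma_K(g)$ does not depend on $K$. Hence $\int\Gamma_K(u)$
and $\|u\|_{C^{1/2}}$ are bounded independently of $K$. From
$1/m_\eta\geq\eta s^{-6}$ we obtain
\[
 \Gamma_K(s)\geq c\max\{s,K^{-1}\}^{-4}-C,
\]
with $c,C$ independent of $K$. If $u(x_0)\leq K^{-1}$ at some point, then
\[
 \int\Gamma_K(u)\geq c\int\bigl(K^{-1}+C\dist(x,x_0)^{1/2}\bigr)^{-4}dx-C .
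\]
The right-hand side tends to infinity with $K$. Thus $K^{-1}<u<K$ for large
$K$, and $u^i=u$ solves \eqref{scheme}.

\smallskip
\noindent\textit{Step 3. The inequalities.}
Testing with $1$ gives conservation of mass. Testing with $\mu^i$ and using
the convexity of $F$ gives \eqref{d-energy}. Testing with
$G_{\gamma,\eta}'(u^i)$ gives
\[
 \int G_{\gamma,\eta}(u^i)-\int G_{\gamma,\eta}(g)
 \leq\eta\int\mu^i\dv\bigl((u^i)^\gamma\nabla u^i\bigr),
\]
and \eqref{d-entropy} follows from \eqref{id2}.
\end{proof}

\subsection{Decay and local entropy estimates}

Fix an admissible $\gamma$. From now on, constants may depend on $m$,
$\gamma$, $h_0$ and an upper bound for $\cE_\delta(h_0)$, but not otherwise
on $\delta$ or $\eta$. By \eqref{data} and \eqref{d-energy},
Proposition~\ref{prop-level} applies to all $u^i$ with one value of
$\Lambda$.

\begin{lemma}\label{lem-decay}
We have $E(u^i)\leq Ce^{-ci\eta}$ for all $i$.
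\end{lemma}

\begin{proof}
Let $\varepsilon_0\in(0,1]$, and call $i\geq1$ good if
$\cI(u^i)\leq\varepsilon_0$. By \eqref{d-entropy}, at most
$C/(\eta\varepsilon_0)$ indices are not good.

Let $i$ be good, and write $u=u^i$ and $\mu=\mu^i$. By \eqref{height},
$u\leq C$, so $\int\Phi r^4\leq C\varepsilon_0$. Taking
$L=\varepsilon_0^{1/3}$ in \eqref{el3} gives
$\int kr^2\leq C\varepsilon_0^{1/3}$. Then \eqref{osc} gives
$\osc u^{1+\gamma/2}\leq C\varepsilon_0^{1/6}$. Fix $\varepsilon_0$ so small
that this forces $u\geq\frac12\int h_0$. Then $m_\eta(u)\geq c$.

The pressure has mean zero. The Poincar\'e inequality, the embedding
$W^{1,1}\subset L^2$ and the bound $\int k^{-1}\leq C$ give
\[
 \int kr^2=\int\Bigl(u-\int u\Bigr)\mu
 \leq C\|\nabla u\|_1\|\nabla\mu\|_2
 \leq C\Bigl(\int kr^2\Bigr)^{1/2}\|\nabla\mu\|_2 .
\]
Hence $E(u)\leq\int kr^2\leq C\int m_\eta(u)|\nabla\mu|^2$. By
\eqref{d-energy}, $(1+c\eta)E(u^i)\leq E(u^{i-1})$ at every good index. At
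the other indices the energy does not increase.
\end{proof}

\begin{lemma}\label{lem-local}
Let $m(s)=s^n$ with $0<n<2$. Let $\max\{0,n-1\}<\gamma<\min\{1,n\}$, and put
\[
 \alpha=\gamma+1-n\in(0,1),\qquad
 \widetilde G(s)=\frac{s^{1+\alpha}}{\alpha(1+\alpha)}
 +\frac{\eta\,s^{\gamma-4}}{(4-\gamma)(5-\gamma)} .
\]
For concentric balls with $R\leq1/4$ and $0<\sigma\leq R/4$, and for all $N\geq1$,
\begin{equation}\label{local}
 \max_{i\leq N}\int_{B_{R-\sigma}}(u^i)^{1+\alpha}
 +\eta\sum_{i=1}^N\sup_{B_{R-2\sigma}}(u^i)^{2+\gamma}
 \leq C\int_{B_R}\widetilde G(u^0)
 +\frac{C\eta}{\sigma^4}\sum_{i=1}^N\int_{B_R}(u^i)^{2+\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
We have $m_\eta\widetilde G''=s^\gamma$. With $z=\eta s^{n-6}$,
\[
 b(s):=m_\eta(s)\widetilde G'(s)
 =s^{\gamma+1}\,\frac{\alpha^{-1}-(5-\gamma)^{-1}z}{1+z}.
\]
Thus $|b|\leq Cs^{\gamma+1}$ and $|b'|\leq Cs^\gamma$. Choose
$\phi\in C_c^\infty(B_R;[0,1])$ with $\phi=1$ on $B_{R-\sigma}$ and
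$|\nabla\phi|^2+|D^2\phi|\leq C\sigma^{-2}$. For $u=u^i$ and $\mu=\mu^i$ set
\[
 P=\int\phi^4\Theta,\qquad
 Q=\sigma^{-2}\int\phi^2u^\gamma kr^2,\qquad
 Z=\sigma^{-4}\int_{B_R}u^{2+\gamma}.
\]
Test \eqref{scheme} with $\phi^4\widetilde G'(u)$ and integrate by parts.
By convexity, \eqref{id2} and $\mu^2\leq2k\cD$,
\begin{align*}
 \frac1\eta\int\phi^4\bigl(\widetilde G(u)-\widetilde G(u^{i-1})\bigr)
 &\leq\int\mu\Bigl(\phi^4\dv(u^\gamma\nabla u)
 +(u^\gamma+b'(u))\nabla u\cdot\nabla\phi^4+b(u)\Delta\phi^4\Bigr)\\
 &\leq-\gamma(1-\gamma)P+C\sqrt{PQ}+C\sqrt{PZ}.
\end{align*}
A further integration by parts gives
\[
 (\gamma+1)Q=\sigma^{-2}\int u^{\gamma+1}
 \bigl(\phi^2\mu-2\phi k\nabla u\cdot\nabla\phi\bigr)
 \leq C\sqrt{PZ}+C\sqrt{QZ}.
\]
So $Q\leq C\sqrt{PZ}+CZ$, and Young's inequality yields
\[
 \frac1\eta\int\phi^4\bigl(\widetilde G(u)-\widetilde G(u^{i-1})\bigr)
 +c(P+Q)\leq CZ .
\]
The infimum of $u^{2+\gamma}$ on $B_{R-2\sigma}$ is at most its average
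there, which is at most $CZ$. By \eqref{osc} with $U=B_{R-2\sigma}$, the
supremum is therefore at most $C(P+Q+Z)$. Summing over $i$ proves
\eqref{local}.
\end{proof}

\section{Vanishing-regularization limit}\label{sec-limit}

We let the aspect ratio vary as well, so that one argument serves for
Theorems~\ref{thm-main} and~\ref{thm-limit}. Let $\eta_j\to0$, and let
$\delta_j\leq1$ be a nonincreasing sequence with limit $\delta\geq0$.
Assume $\cE_\delta(h_0)<\infty$, and note that
$\cE_{\delta_j}(h_0)\leq\cE_\delta(h_0)$.

For the solution of \eqref{scheme} with parameters $(\delta_j,\eta_j)$, put
$h_j(0)=u^0$ and
\[
 (h_j,\mu_j)(t)=(u^i,\mu^i)\qquad\text{for }(i-1)\eta_j<t\leq i\eta_j .
\]
An index $j$ on the quantities of Section~\ref{sec-geo} means that they are
computed with these parameters at $h_j$. We write $m_j=m_{\eta_j}(h_j)$ and
$Q_T=(0,T)\times\T$. We pass to subsequences without relabelling.

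\subsection{Estimates uniform in the regularization}

Define the weighted Hessian and the weighted pressure gradient by
\[
 Y_j=h_j^{\gamma/2}S_jD^2h_j,\qquad W_j=m_j^{1/2}\nabla\mu_j .
\]
Theorem~\ref{thm-scheme}, \eqref{data} and \eqref{el2} give
\begin{equation}\label{uniform}
 \sup_{t\geq0}\bigl(\|h_j\|_{W^{1,1}}+\|h_j\|_2\bigr)
 +\int_0^\infty\!\!\int\Bigl(|W_j|^2+|Y_j|^2+h_j^{\gamma-2}\Phi_jr_j^4\Bigr)\leq C .
\end{equation}
By \eqref{height}, it follows that
\begin{equation}\label{uniform2}
 \int_0^T\|h_j\|_\infty^2\,dt+\int_{Q_T}h_j^4\leq C_T .
\end{equation}

\begin{lemma}\label{lem-ui}
For all $T$ and $K$, the sequences $\nabla h_j$ and
$k_jr_j^2\mathbf 1_{\{h_j\leq K\}}$ are uniformly integrable on $Q_T$.
\end{lemma}

\begin{proof}
By \eqref{uniform} and \eqref{el3}, for $K\geq1$,
\[
 \int_{Q_T\cap\{h_j\leq K\}}r_j\Psi(r_j)
 \leq\int_{Q_T\cap\{h_j\leq K\}}\Phi_jr_j^4\leq CK^2 .
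\]
Since $\Psi(r)\to\infty$, the functions $r_j\mathbf 1_{\{h_j\leq K\}}$ are
uniformly integrable. By \eqref{uniform2}, the times at which
$\|h_j\|_\infty>K$ have measure at most $C_TK^{-2}$. At each time
$\int r_j\leq C$. Hence the integral of $r_j$ over $Q_T\cap\{h_j>K\}$ is at
most $C_TK^{-2}$, and the first claim follows. For a measurable set
$B\subset Q_T$, \eqref{el3} gives
\[
 \int_{B\cap\{h_j\leq K\}}k_jr_j^2\leq2L\int_Br_j+CK^2L^{-2}.
\]
Choosing first $L$ large and then $|B|$ small proves the second claim.
\end{proof}

\subsection{Compactness and identification of geometric terms}

\begin{proposition}\label{prop-comp}
There is a nonnegative $h\in C([0,\infty);L^1)$ with $h(0)=h_0$ such that,
along a subsequence and for every $T$,
\begin{gather*}
 \sup_{t\leq T}\|h_j(t)-h(t)\|_1\to0,\qquad h_j\to h\ \text{a.e.},\\
 \nabla h_j\rightharpoonup\nabla h\ \text{in }L^1(Q_T),\qquad
 m_j^{1/2}\to m(h)^{1/2}\ \text{in }L^2(Q_T).
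\end{gather*}
For almost every $t$, the function $h(t)$ is continuous.
\end{proposition}

\begin{proof}
By \eqref{mob} and \eqref{uniform}, $\int m_j\leq C(1+\|h_j\|_\infty)$. So
the flux $m_j^{1/2}W_j$ is bounded in $L^{4/3}(0,T;L^1)$, and
\eqref{scheme} gives
\[
 \Bigl|\int(h_j(t)-h_j(s))\varphi\Bigr|
 \leq C_T(|t-s|+\eta_j)^{1/4}\|\nabla\varphi\|_\infty,\qquad s,t\leq T .
\]
All the functions $h_j(t)$ lie in one compact subset of $L^1$. On this set
the norms of $L^1$ and $(C^1)^*$ are uniformly equivalent as metrics. The
Arzel\`a--Ascoli argument gives uniform convergence to a continuous limit,
and a subsequence converges almost everywhere.

Lemma~\ref{lem-ui} and the Dunford--Pettis theorem show that
$h\in L^1(0,T;W^{1,1})$ and that the gradients converge weakly. We have
$m_\eta\leq m$ and $m(0)=0$, and $m_\eta\to m$ locally uniformly on
$(0,\infty)$. Hence $m_j\to m(h)$ almost everywhere. By \eqref{uniform2},
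$m_j$ is bounded in $L^{4/3}(Q_T)$, so $m_j^{1/2}$ converges in $L^2(Q_T)$.

By Fatou's lemma, $\liminf_j\cI_j(h_j(t))<\infty$ for almost every $t$. For
such $t$, Proposition~\ref{prop-level} shows that a subsequence of $h_j(t)$
converges uniformly. Its limit is $h(t)$.
\end{proof}

\begin{proposition}\label{prop-grad}
We have $\nabla h_j\to\nabla h$ strongly in $L^1(Q_T)$ for every $T$.
\end{proposition}

\begin{proof}
Put $\nu_j=\nabla h_j/H(\nabla h_j)$ and $\nu=\nabla h/H(\nabla h)$. By
\eqref{el1}, $D^2H\leq S_j^2$. Therefore $\kappa_j=\dv\nu_j$ satisfies
\begin{equation}\label{kappa}
 h_j^\gamma\kappa_j^2\leq2|Y_j|^2 .
\end{equation}
Let $\zeta\in C_c^\infty((0,\infty))$ be nonnegative, and set
\[
 w_j=\arctan(h_j-h),\qquad \theta_j=(1+(h_j-h)^2)^{-1}.
\]
Then $\nabla w_j=\theta_j(\nabla h_j-\nabla h)$. At almost every time,
$w_j\in W^{1,1}\cap L^\infty$ and $\zeta(h_j)\nu_j\in H^1\cap L^\infty$. We
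may thus use \eqref{mono} and integrate by parts:
\begin{align*}
 \int_{Q_T}\zeta(h_j)\theta_j|\nu_j-\nu|^2
 \leq{}&-\int_{Q_T}\bigl(\zeta(h_j)\kappa_j+\zeta'(h_j)\nu_j\cdot\nabla h_j\bigr)w_j\\
 &-\int_{Q_T}\zeta(h_j)\theta_j\,\nu\cdot(\nabla h_j-\nabla h).
\end{align*}
The bracket in the first integral is uniformly integrable, by \eqref{kappa}
and Lemma~\ref{lem-ui}. Since $w_j\to0$ boundedly and almost everywhere,
this integral tends to zero. In the second integral, a bounded and almost
everywhere convergent factor multiplies a sequence that tends weakly to
zero in $L^1$. By Egorov's theorem and uniform integrability, it also tends
to zero.

As $\zeta$ is arbitrary, $\nu_j\to\nu$ in measure on $Q_T\cap\{h>0\}$. The
map $p\mapsto p/H(p)$ is a homeomorphism onto the open unit disc, and
$|\nu|<1$ almost everywhere. So $\nabla h_j\to\nabla h$ in measure on this set.

On $\{h=0\}$ we have $\nabla h=0$ and $h_j^{\gamma-2}\to\infty$ almost
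everywhere. Since $h_j^{\gamma-2}r_j\Psi(r_j)$ is bounded in $L^1$, we get
$r_j\to0$ in measure there. Vitali's theorem and Lemma~\ref{lem-ui} finish
the proof.
\end{proof}

Along a further subsequence, $\nabla h_j\to\nabla h$ almost everywhere, and
$Y_j\rightharpoonup Y$ and $W_j\rightharpoonup W$ in
$L^2((0,\infty)\times\T)$. Then $S_j\to S:=S_\delta(\nabla h)$ boundedly
and almost everywhere.

\begin{proposition}\label{prop-ident}
The function $h$ has property (1) of Definition~\ref{def}. Almost
everywhere on $\{h>0\}$,
\begin{equation}\label{ident}
 Y=h^{\gamma/2}S\,D^2h,\qquad W=m(h)^{1/2}\nabla\mu .
\end{equation}
\end{proposition}

\begin{proof}
Let $\zeta\in C_c^\infty((0,\infty))$, and write $\zeta_j=\zeta(h_j)$ and
$\zeta_j'=\zeta'(h_j)$. The pressure factors through the weighted Hessian:
\[
 \mu_j=-h_j^{-\gamma/2}S_j:Y_j .
\]
The chain rule gives
\begin{align}
 \nabla(\zeta_j\nu_j)&=\zeta_jh_j^{-\gamma/2}D^2H(\nabla h_j)S_j^{-1}Y_j
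 +\zeta_j'\,\nu_j\otimes\nabla h_j,\label{c1}\\
 \dv(\zeta_jk_j\nabla h_j)&=-\zeta_j\mu_j+\zeta_j'k_jr_j^2,\label{c2}\\
 \nabla(\zeta_j\mu_j)&=\zeta_jm_j^{-1/2}W_j
 -\zeta_j'h_j^{-\gamma/2}(S_j:Y_j)\nabla h_j .\label{c3}
\end{align}
We pass to the limit in each line. On $\{h>0\}$, define
$\mu=-h^{-\gamma/2}S:Y$.

By \eqref{el1}, the eigenvalues of $D^2H(\nabla h_j)S_j^{-1}$ are at most
one. Thus the coefficients of $Y_j$ in \eqref{c1} and in $\zeta_j\mu_j$ are
bounded and converge almost everywhere. The same holds for the coefficient
of $W_j$ in \eqref{c3}. These products therefore converge weakly in
$L^2(Q_T)$ to the corresponding products of the limits.

The terms $\zeta_j\nu_j$, $\zeta_j'\nu_j\otimes\nabla h_j$,
$\zeta_jk_j\nabla h_j$ and $\zeta_j'k_jr_j^2$ converge almost everywhere.
By Lemma~\ref{lem-ui}, they converge in $L^1(Q_T)$.

There remains the last term of \eqref{c3}, which is the product of pressure
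and gradient. The coefficient of $Y_j$ in it is
$\zeta_j'h_j^{-\gamma/2}\,\nabla h_j\otimes S_j$. If
$\supp\zeta\subset(0,K)$, its square is at most
$Ck_jr_j^2\mathbf 1_{\{h_j\leq K\}}$. By Lemma~\ref{lem-ui} and Vitali's
theorem, this coefficient converges strongly in $L^2(Q_T)$. The term
therefore converges weakly in $L^1(Q_T)$ to $\zeta'(h)\mu\nabla h$.

Hence \eqref{c1}--\eqref{c3} hold in the limit, in the sense of
distributions. All their terms are integrable, and only spatial derivatives
occur. For a countable family of cutoffs $\zeta^{(l)}$, equal to one on
$[1/l,l]$, they therefore hold at almost every fixed time. Take such a time
at which $h(t)$ is continuous and $Y(t),W(t)\in L^2$. On the open set
$\{1/l<h(t)<l\}$ the limit identities read
\[
 \nabla\nu=h^{-\gamma/2}D^2H(\nabla h)S^{-1}Y,\qquad
 \dv DF_\delta(\nabla h)=-\mu,\qquad
 \nabla\mu=m(h)^{-1/2}W .
\]
These sets exhaust $\Omega_t$. So $\mu$ is the distributional pressure, and
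$\nu,\mu\in H^1_{\rm loc}(\Omega_t)$. Inverting $D^2H(\nabla h)$ in the
first identity and using \eqref{hess} gives \eqref{ident}.
\end{proof}

\subsection{Existence and qualitative properties}

\begin{theorem}\label{thm-conv}
The limit $h$ is a weak solution of \eqref{eq} with parameter $\delta$. It
satisfies \eqref{energy}, \eqref{entropy} for every admissible $\gamma$,
and $\cE_\delta(h(t))\leq Ce^{-ct}$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop-comp} and~\ref{prop-ident},
\[
 m_j\nabla\mu_j=m_j^{1/2}W_j\rightharpoonup m(h)^{1/2}W
 =\mathbf 1_{\{h>0\}}m(h)\nabla\mu\qquad\text{in }L^1(Q_T).
\]
Summing \eqref{scheme} over the steps up to time $t$ and passing to the
limit gives \eqref{weak}.

Let $\delta'>\delta$. For large $j$ we have $E_j\geq\cE_{\delta'}$, and
$\cE_{\delta'}$ is lower semicontinuous in $L^1$. Letting
$\delta'\downarrow\delta$ and using monotone convergence, we get
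\[
 \cE_\delta(h(t))\leq\liminf_jE_j(h_j(t))\qquad\text{for every }t .
\]
The decay estimate now follows from Lemma~\ref{lem-decay}. Summing
\eqref{d-energy} and using \eqref{data}, \eqref{ident} and weak lower
semicontinuity gives \eqref{energy}.

Summing \eqref{d-entropy} gives \eqref{entropy} in the same way. Here we
use weak lower semicontinuity for $\int|Y_j|^2$, and Fatou's lemma for the
entropy and for $h_j^{\gamma-2}\Phi_jr_j^4$. The scheme does not depend on
$\gamma$, and $D^2h$ is determined by $h$. The argument therefore applies
to every admissible $\gamma$, with the same limit $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Take $\delta_j=\delta$ and apply Theorem~\ref{thm-conv}. At almost every
time, $h(t)$ is bounded and the integrand in \eqref{entropy} is integrable
in space. By \eqref{el3}, $|\nabla h|\log(1+|\nabla h|)$ is then
integrable. Finally, $|Dv|(\T)\leq C(\cE_\delta(v)+\cE_\delta(v)^{1/2})$
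for $v\in BV$. With conservation of mass, this gives the convergence in
$BV$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-speed}]
Choose $\gamma$ and $\alpha$ as in Lemma~\ref{lem-local}. This $\gamma$ is
admissible. Suppose that $h_0=0$ on a ball $B_{R_0}$ with $R_0\leq1/4$. For
$T\leq1$ set
\[
 z(R)=\int_0^T\!\int_{B_R}h^{2+\gamma},\qquad
 \theta=\frac n{2+\gamma}\in(0,1).
\]
Since $2+\gamma=(1+\alpha)+n$, H\"older's inequality gives
\[
 \int_0^T\!\int_{B_{R-2\sigma}}h_j^{2+\gamma}
 \leq T^{1-\theta}\Bigl(\sup_{t\leq T}\int_{B_{R-\sigma}}h_j^{1+\alpha}\Bigr)
 \Bigl(\int_0^T\sup_{B_{R-2\sigma}}h_j^{2+\gamma}\,dt\Bigr)^\theta .
\]
We bound both factors by \eqref{local}. For $R\leq R_0$, the initial term
in \eqref{local} tends to zero, because $u^0\to h_0$ in $L^2$ and
$\eta\varepsilon^{-4}\to0$. By \eqref{uniform2}, $h_j\to h$ in
$L^{2+\gamma}$ on bounded time intervals. Hence
\[
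 z(R-2\sigma)\leq CT^{1-\theta}\bigl(\sigma^{-4}z(R)\bigr)^{1+\theta}
 \qquad\text{for }R\leq R_0,\ \sigma\leq R/4 .
\]
Let $R_l=\frac12R_0(1+2^{-l})$ and $z_l=z(R_l)$. Then
\[
 z_{l+1}\leq Mb^lz_l^{1+\theta},\qquad
 M=CT^{1-\theta}R_0^{-4(1+\theta)},\qquad b=16^{1+\theta}.
\]
If $Mz_0^\theta\leq b^{-1/\theta}$, induction gives
$z_l\leq z_0b^{-l/\theta}$, and so $z(R_0/2)=0$. Since $z_0\leq C$, this
condition holds for $T=cR_0^{1/\beta}$, where
\[
 \beta=\frac{1-\theta}{4(1+\theta)} .
\]
By continuity in $L^1$, $h(t)$ vanishes on $B_{R_0/2}$ for all
$t\leq cR_0^{1/\beta}$. The constant $c$ does not depend on the centre of
the ball. This proves the inclusion for small $t$. It extends to all $t$
after enlarging $C$, because $\T$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-limit}]
Let $\delta_j\downarrow0$. By Propositions~\ref{prop-comp}
and~\ref{prop-grad}, each $h^{\delta_j}$ is a limit of discrete solutions.
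We may therefore choose $\eta_j\leq1/j$ and a discrete solution $h_j$ with
parameters $(\delta_j,\eta_j)$ such that
\[
 \sup_{t\leq j}\|h_j(t)-h^{\delta_j}(t)\|_1
 +\int_0^j\|\nabla h_j-\nabla h^{\delta_j}\|_1\,dt\leq\frac1j .
\]
Since $\cE_0(h_0)<\infty$, the results of this section apply to $(h_j)$
with $\delta=0$. A subsequence converges in the stated sense to a weak
solution $h^0$ with $\mu=-\Delta h^0$, which satisfies \eqref{energy} and
\eqref{entropy}. The corresponding subsequence of $h^{\delta_j}$ has the
same limit.
\end{proof}

\subsection*{Declaration of AI-Assisted Technologies}
This paper was written by an AI system. The sources of borrowed ideas are
named in the introduction. Apart from textbook results, the proofs do not
depend on the cited works.

\begin{thebibliography}{99}

\bibitem{BBD} E.~Beretta, M.~Bertsch, R.~Dal Passo, Nonnegative solutions
of a fourth-order nonlinear degenerate parabolic equation,
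\emph{Arch. Rational Mech. Anal.} 129 (1995).

\bibitem{Be} F.~Bernis, Finite speed of propagation and continuity of the
interface for thin viscous flows, \emph{Adv. Differential Equations} 1 (1996).

\bibitem{BF} F.~Bernis, A.~Friedman, Higher order nonlinear degenerate
parabolic equations, \emph{J. Differential Equations} 83 (1990).

\bibitem{BP} A.~L.~Bertozzi, M.~Pugh, The lubrication approximation for
thin viscous films: regularity and long-time behavior of weak solutions,
\emph{Comm. Pure Appl. Math.} 49 (1996).

\bibitem{BDGG} M.~Bertsch, R.~Dal Passo, H.~Garcke, G.~Gr\"un, The thin
viscous flow equation in higher space dimensions,
\emph{Adv. Differential Equations} 3 (1998).

\bibitem{BM} L.~Boccardo, F.~Murat, Almost everywhere convergence of the
gradients of solutions to elliptic and parabolic equations,
\emph{Nonlinear Anal.} 19 (1992).

\bibitem{CP} G.~Carlier, C.~Poon, On the total variation Wasserstein
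gradient flow and the TV-JKO scheme,
\emph{ESAIM Control Optim. Calc. Var.} 25 (2019).

\bibitem{DGG} R.~Dal Passo, H.~Garcke, G.~Gr\"un, On a fourth-order
degenerate parabolic equation: global entropy estimates, existence, and
qualitative behavior of solutions, \emph{SIAM J. Math. Anal.} 29 (1998).

\bibitem{Dz} M.~Dziwnik, Existence of solutions to an anisotropic
degenerate Cahn--Hilliard-type equation, \emph{Commun. Math. Sci.} 17 (2019).

\bibitem{GR} P.~A.~Gauglitz, C.~J.~Radke, An extended evolution equation
for liquid film breakup in cylindrical capillaries,
\emph{Chem. Eng. Sci.} 43 (1988).

\bibitem{GO} L.~Giacomelli, F.~Otto, Rigorous lubrication approximation,
\emph{Interfaces Free Bound.} 5 (2003).

\bibitem{Gr} G.~Gr\"un, Droplet spreading under weak slippage: existence
for the Cauchy problem, \emph{Comm. Partial Differential Equations} 29 (2004).

\bibitem{JTC} H.~Ji, R.~Taranets, M.~Chugunova, On travelling wave
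solutions of a model of a liquid film flowing down a fibre,
\emph{European J. Appl. Math.} 33 (2022).

\bibitem{LS} K.~Lin, F.~Santambrogio, Existence of a solution of the TV
Wasserstein gradient flow, preprint.

\bibitem{Sn} J.~H.~Snoeijer, Free-surface flows with large slopes: beyond
lubrication theory, \emph{Phys. Fluids} 18 (2006).

\bibitem{Th} U.~Thiele, Recent advances in and future challenges for
mesoscopic hydrodynamic modelling of complex wetting,
\emph{Colloids Surf. A} 553 (2018).

\bibitem{To} P.~Topping, Relating diameter and mean curvature for
submanifolds of Euclidean space, \emph{Comment. Math. Helv.} 83 (2008).

\bibitem{WZ} Z.~Wu, A.~Zhang, Mean curvature flow with thermal fluctuations
in dimensions two and higher, arXiv:2611.13703 (2026).

\end{thebibliography}

\end{document}
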